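# WEAK CONVERGENCE ON THE WHOLE HALF-LINE OF THE UNCONDITIONAL NPMLE FROM LENGTH-BIASED RIGHT CENSORED DATA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharian and Wolfson obtained the weak limit of the unconditional NPMLE of a length-biased distribution from right censored prevalent cohort data. They assumed bounded support and worked on an initial interval determined by the censoring law. We remove these restrictions. For every continuous lifetime distribution and every censoring law not concentrated at zero, the NPMLE is uniformly strongly consistent, and on every bounded interval it converges weakly at rate $\sqrt n$ and is efficient. On the whole half-line weak convergence can fail. We show that it holds if and only if an explicit integral test is satisfied, and that no regular estimator converges when the test fails. For bounded follow-up and Pareto-type tails, the test reduces to $t^{1/2}(\log t)\{1-G(t)\}\to0$.

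*Key words and phrases.* Prevalent cohort, length-biased sampling, informative censoring, NPMLE, weak convergence, integral test, efficiency.

## 1. Introduction

A prevalent cohort study recruits subjects who already have a disease and follows them until failure or censoring. If onsets occur at a constant rate, the sampled lifetimes have a length-biased distribution $G$. Censoring acts on the residual lifetime and is therefore informative for the total lifetime. One may condition on the truncation times [13], but the unconditional nonparametric maximum likelihood estimator (NPMLE) $\widehat G$ of Vardi [11] makes fuller use of the design [2].

Vardi and Zhang [12] proved weak convergence and efficiency of $\widehat G$ under multiplicative censoring, where the chance of observing a complete lifetime does not depend on its length. Asgharian and Wolfson [3] treated a random residual censoring time $C$. A lifetime of length $t$ is then uncensored with probability
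$$\alpha(t)=t^{-1}\int_0^tP(C>s)\,ds .$$
They assume that $G$ is continuous with bounded support and that $\beta=P(C=0)>0$. They prove weak convergence of $U_n=\sqrt n(\widehat G-G)$ on $[0,t]$ provided that
$$\{2/\alpha(t)-1/(1-\beta)\}\beta<1,$$
which forces $\beta<1/2$. Later work includes strong approximations for boundedly supported $G$ [1], likelihood methods for related models [9] and closed-form alternatives to $\widehat G$ [8]. We know of no result for $\widehat G$ on the whole half-line when the support is unbounded and $\alpha(t)\to0$.

We assume only that $G$ is continuous and $P(C>0)>0$. Let $\tau=\sup\{t:G(t)<1\}\le\infty$ and $f(t)=\int_t^\infty x^{-1}dG(x)$, and define
$$\vartheta(t)=\inf_{0<y\le t}\Big\{\frac{t^2f(t)}{y}+\frac{G(t+y)-G(t)}{\alpha(t)}\Big\},\qquad
\Phi(\varepsilon)=\int_0^\tau e^{-\varepsilon/\vartheta(t)}\,\frac{dG(t)}{\alpha(t)}. \tag{1.1}$$
Our conclusions are as follows.

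(i) $U_n$ converges weakly on every bounded interval, and $\widehat G$ is efficient (Theorems 2 and 3).

(ii) $U_n$ converges weakly on $[0,\infty)$ **if and only if** $\Phi(\varepsilon)<\infty$ for every $\varepsilon>0$. If this fails, no regular estimator converges (Theorem 5).

(iii) $\sup_t|U_n(t)|$ is bounded in probability if and only if $\Phi(\varepsilon)<\infty$ for some $\varepsilon>0$ (Theorem 5).

The corresponding tail questions for the Kaplan–Meier estimator are studied in [4, 5, 6]. Here neither a product formula nor a martingale representation of the estimator is available. We start from the score equation used in [3, 12], but replace operator inversion by a maximum principle, which gives finite-sample exponential bounds. The limit is then identified by the familiar device of solving an integral equation for the influence function; see [7].

Section 2 gives the model and likelihood, and Section 3 the master equations. Sections 4, 5 and 6 treat consistency, weak convergence, and efficiency together with the necessity of the test. Section 7 evaluates the test in examples, and Section 8 concludes. The longer auxiliary proofs are in the Appendix.

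## 2. Preliminaries and the likelihood

### 2.1. Preliminaries

Let $A$ and $R$ be the current and residual lifetimes of a sampled subject. The sum $X=A+R$ has distribution $G$ on $(0,\infty)$, and given $X$ the variable $A$ is uniform on $(0,X)$. The censoring time $C\in[0,\infty]$ is independent of $(A,R)$. We observe $n$ independent copies of $(A,R\wedge C,\delta)$, where $\delta=1\{R\le C\}$, and we put $Y=A+R\wedge C$. Define
$$\mu(dx)=x^{-1}G(dx),\qquad M(t)=t\alpha(t)=E(C\wedge t),\qquad N(t)=t-M(t).$$
The functions $M$ and $N$ are continuous and nondecreasing. The function $\alpha$ is positive and nonincreasing, so $M(2t)\le2M(t)$. The function $f(t)=\mu(t,\infty)$ is a continuous nonincreasing density, and
$$G(t)=\int_0^tf(x)\,dx-tf(t),\qquad tf(t)\to0\ \text{ as }t\downarrow0\text{ or }t\uparrow\tau. \tag{2.1}$$
The subdistributions $H_i(t)=P(Y\le t,\delta=i)$ satisfy [3, (2.3)–(2.4)]
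$$dH_1=M\,d\mu,\qquad dH_0=f\,dN .$$
Let $H_{in}$ be their empirical versions, and put $\xi_i=H_{in}-H_i$ and $\xi=\xi_0+\xi_1$.

For a function $z$, we write $z_-(x)=z(x-)$, and $z(J)$ is the Stieltjes mass of the interval $J$. The letter $K$ denotes an absolute constant.

### 2.2. The likelihood and its scores

The NPMLE maximizes
$$\prod_{k=1}^n G\{Y_k\}^{\delta_k}\Big(\int_{[Y_k,\infty)}x^{-1}dG(x)\Big)^{1-\delta_k}$$
over all distributions. It exists and is supported by the observed $Y_k$ [11].

For bounded $h$, put
$$\pi_h(y)=\int_y^\infty h\,d\mu,\qquad \mathcal Ah=\delta h(Y)+(1-\delta)\pi_h(Y)/f(Y).$$
If $\int h\,dG=0$, replacing $G$ by $(1+\theta h)G$ multiplies the likelihood of one observation by $1+\theta\mathcal Ah$. Integration by parts gives
$$\int_0^t\frac{\pi_h}{f}\,dH_0+\int_0^th\,dH_1=N(t)\pi_h(t)+\int_0^th\,dG. \tag{2.2}$$
In particular $E\mathcal Ah=\int h\,dG$, and $G=H_0+H_1-fN$.

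## 3. Asymptotics: overview and master equations

Define $\widehat\mu$ and $\widehat f$ from $\widehat G$ as above, and let
$$\widehat N(t)=\int_{(0,t]}\frac{dH_{0n}}{\widehat f_-},\qquad \widehat M(t)=t-\widehat N(t),\qquad u=\widehat f-f,\qquad v=\widehat M-M=N-\widehat N.$$

**Lemma 1 (Master equations).** *We have $\widehat M\ge0$ and*
$$\widehat M\,d\widehat\mu=dH_{1n},\qquad \widehat f_-\,d\widehat N=dH_{0n}. \tag{3.1}$$
*Consequently, on $(0,\tau)$,*
$$M\,du=v\,d\widehat\mu-d\xi_1,\qquad f\,dv=u_-\,d\widehat N-d\xi_0, \tag{3.2}$$
$$\widehat G-G=\xi-\widehat Nu+fv=\xi-Nu+fv+uv. \tag{3.3}$$

*Proof.* The derivative at $\widehat G$ of the average log likelihood toward a point mass at $x$ is
$$H_{1n}\{x\}/\widehat G\{x\}+\widehat N(x)/x-1,$$
with $0/0=0$. It is nonpositive, and it vanishes at the atoms of $\widehat G$. This gives $\widehat M\ge0$ and (3.1), and (3.2) follows by subtraction. By Fubini's theorem,
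$$\widehat G(t)=\int_{(0,t]}(\widehat M+\widehat N)\,d\widehat\mu=H_{1n}(t)+H_{0n}(t)-\widehat f(t)\widehat N(t),$$
which gives (3.3). □

The functions $u$ and $v$ are right-continuous and have only downward jumps. They satisfy the boundary conditions
$$|v(x)|\le x,\qquad u(x)\to0\quad(x\to\infty). \tag{3.4}$$
Apart from noise, (3.2) says that $u$ increases where $v>0$ and $v$ increases where $u>0$. If both errors are large at one point, they therefore persist to the right or to the left, contradicting (3.4). The next two lemmas make this precise.

Let $\ell,\kappa>0$ be levels for $u$ and $v$. We treat the two equations in (3.1) together by writing
$$(w,\nu,\widehat w,\widehat\nu,r,\Delta)=\begin{cases}(M,\ \mu,\ \widehat M,\ \widehat\mu,\ \kappa,\ \ell),&i=1,\\ (f,\ dN,\ \widehat f_-,\ d\widehat N,\ \ell,\ \kappa),&i=0.\end{cases}$$
Then $w\,d\nu=dH_i$, $\widehat w\,d\widehat\nu=dH_{in}$ and $\widehat w\ge0$. Below, $J$ is an interval with compact closure in $(0,\infty)$. "From $n$ on" means simultaneously for all sample sizes at least $n$.

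**Lemma 2.** *Let $I=[a,b]\subset(0,\tau)$, possibly a single point, and suppose that*
$$\kappa\mu(I)\le\ell M(a),\qquad \ell N(I)\le\kappa f(b). \tag{3.5}$$
*There is an event $\mathcal E(I,\ell,\kappa)$ of probability at least $1-80e^{-n\kappa\ell/4}$ on which the following hold from $n$ on, for $i=0,1$.*

(a) *If $a$ or $b$ is an endpoint of $J$, then $\int_JdH_{in}/(w+r)\le\nu(J)+\Delta$. If also $w\ge2r$ on $J$, then $\int_JdH_{in}/(w-r)\ge\nu(J)-\Delta$.*

(b) *If $J\subset I$, then $|\int_JdH_{in}/(w+r)-\nu(J)|\le4\Delta$.*

(c) *If the closure of $J$ meets $I$, then for either sign*
$$\pm v\ge2\kappa\text{ on }J\ \Rightarrow\ \pm u(J)\ge-6\ell,\qquad \pm u_-\ge2\ell\text{ on }J\ \Rightarrow\ \pm v(J)\ge-6\kappa .$$

*Proof.* See the Appendix. □

**Lemma 3 (Maximum principle).** *On $\mathcal E(I,\ell,\kappa)$, from $n$ on, every $t\in I$ satisfies $|u(t)|\le9\ell$ or $|v(t)|\le9\kappa$.*

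*Proof.* Suppose that $u(t)>9\ell$ and $v(t)>9\kappa$. By (3.4), $s=\inf\{x>t:u(x)<2\ell\}$ is finite, and $u(s)\le2\ell$. On $(t,s]$ we have $u_-\ge2\ell$, so $v>3\kappa$ there by Lemma 2(c). The same lemma then gives $u(s)>3\ell$, a contradiction.

Suppose that $u(t)>9\ell$ and $v(t)<-9\kappa$. Let $s=\inf\{x\le t:v\le-2\kappa\text{ on }[x,t]\}$. Then $s>0$ by (3.4), and $v\le-2\kappa$ on $[s,t]$. Lemma 2(c) gives $u(x-)=u(t)-u[x,t]>3\ell$ for $x\in[s,t]$. It then gives $v(s-)=v(t)-v[s,t]<-3\kappa$, contradicting the definition of $s$.

The other two cases follow on reversing both signs. □

**Lemma 4.** *Let $0<t<\tau$.*

(a) *If $\ell\le f(t)/32$, then $|u(t)|\le43\ell$ from $n$ on, outside an event of probability at most $80\exp\{-n\ell^2M(t)/(4f(t))\}$.*

(b) *If $\kappa\le t/32$, then $|v(t)|\le43\kappa$ from $n$ on, outside an event of probability at most $80\exp\{-n\kappa^2f(t)/(4t)\}$.*

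*Proof.* See the Appendix. □

## 4. Uniform consistency of $\widehat G$

Bound (a) of Lemma 4 is too crude when $\alpha$ is small. We sharpen it on a partition adapted to both $G$ and $C$.

Call $[a,b]\subset(0,\tau)$ a *block* if
$$b\le2a,\qquad f(a)\le2f(b),\qquad (b-a)\mu[a,b]\le M(a)f(b), \tag{4.1}$$
with equality in at least one of the three. By continuity, every point of $(0,\tau)$ is the left endpoint of a block and the right endpoint of a block. Short intervals near an interior point satisfy (4.1) strictly, so consecutive blocks cannot accumulate there. We may thus cover $(0,\tau)$ by blocks $I_j=[s_j,s_{j+1}]$, $j\in\mathbb Z$.

For $I_j=[a,b]$, put
$$L_j=\max\{b-a,M(a)\},\qquad \sigma_j^2=a^2f(b)/L_j,\qquad \gamma_j=G(I_j)/\alpha(a).$$
By (4.1), $\mu(I_j)L_j\le M(a)f(b)$, with equality unless $b=2a$. If $b=2a$, then $\sigma_j^2\le af(b)$. Also $1\le G(I_j)/\{a\mu(I_j)\}\le2$ when $\mu(I_j)>0$. Hence
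$$\gamma_j/2\le\sigma_j^2\le\gamma_j+\int_{I_j}f(x)\,dx. \tag{4.2}$$
In particular $\sum_{j\le j_0}\sigma_j^2<\infty$ for each $j_0$, and the whole series converges if $\tau<\infty$.

**Lemma 5.** *If one of $\Phi(\varepsilon)$, $\sum_je^{-\varepsilon/\sigma_j^2}$ and $\sum_je^{-\varepsilon/\gamma_j}$ is finite for every $\varepsilon>0$, then so are the other two. The same holds with "some" in place of "every".*

**Lemma 6.** *Let $\eta>0$, let $I_j=[a,b]$ satisfy $af(b)\ge128\eta$, and put $\ell=\eta/a$. Outside an event of probability at most $160\exp\{-n\eta^2/(16\sigma_j^2)\}$, the following hold from $n$ on.*

(a) *For $s<t$ in $I_j$,*
$$u(t)\le\max\{u(s),9\ell\}+12\ell,\qquad u(s)\ge\min\{u(t),-9\ell\}-12\ell.$$

(b) *We have $u\le128\ell$ at some point of $I_j$, and $u\ge-128\ell$ at some point of $I_j$.*

Both lemmas are proved in the Appendix. Where $tf(t)$ is too small for Lemma 6, we use a deterministic bound. Let
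$$\Omega_n(t)=t\sup_{x\ge t}\frac{|\xi_0(t/2,x]|}{x}+t\int_t^\infty\frac{|\xi_1(t,x]|}{x^2}\,dx .$$

**Lemma 7.** *For every $t>0$, $t\widehat f(t)\le8tf(t/2)+8\Omega_n(t)$.*

*Proof.* Let $B$ be the larger of $\sup_{x\ge t}H_{0n}(t/2,x]/x$ and $\int_{(t,\infty)}x^{-1}dH_{1n}$. Then $tB\le tf(t/2)+\Omega_n(t)$.

Suppose that $\widehat f(t)>8B$, and let $s$ be the first point at which $\widehat f\le\widehat f(t)/2$. For $x\in(t,s]$,
$$\widehat N(x)\le t/2+2Bx/\widehat f(t)\le3x/4 .$$
Thus $\widehat M(x)\ge x/4$, and (3.1) gives $\widehat f(t)/2\le\widehat\mu(t,s]\le4B$, a contradiction. □

Put $\Omega_n^\eta=\sup\{\Omega_n(t):0<t<\tau,\ tf(t/2)<1024\eta\}$. Clearly $\Omega_n^\eta\le2(\|\xi_0\|_\infty+\|\xi_1\|_\infty)$. As $\eta\to0$, the set in this supremum leaves every compact subset of $(0,\infty)$. The processes $\sqrt n\xi_i$ are asymptotically tight and become uniformly small near $0$ and $\infty$. Splitting the range of $x$ at $\sqrt t$ when $t$ is small, we obtain
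$$\sqrt n\,\Omega_n^{\eta_n}\to0\quad\text{in probability whenever }\eta_n\to0. \tag{4.3}$$

**Lemma 8 (Maximal inequality).** *Let $\eta>0$ and $0<T<\tau$. Let $\mathcal T=(0,T]$, or let $\mathcal T=[T,\tau)$ with $Tf(T)\ge1024\eta$. Let $\mathcal B$ index the blocks meeting $\mathcal T$ and their neighbors, and let $\mathcal D=\{2^kT:k\in\mathbb Z\}\cap\mathcal T$. Outside an event of probability at most*
$$160\sum_{j\in\mathcal B}\exp\Big\{-\frac{n\eta^2}{16\sigma_j^2}\Big\}+80\sum_{x\in\mathcal D}\exp\Big\{-\frac{n\eta^2}{4xf(x)}\Big\}, \tag{4.4}$$
*we have, for all sample sizes $n'\ge n$,*
$$\sup_{\mathcal T}|\widehat G-G|\le\sup_{\mathcal T}|\xi|+K(\eta+\Omega_{n'}^\eta).$$

*Proof.* Discard the exceptional events of Lemma 6 for all $j\in\mathcal B$ to which it applies. Let $t\in\mathcal T\cap I_j$.

Suppose first that $tf(t)\ge512\eta$. Lemma 6 then applies to $I_{j-1}$, $I_j$ and $I_{j+1}$, each with $\ell\le4\eta/t$. Start from the point of $I_{j-1}$ supplied by part (b), and use part (a) twice. This gives $u(t)\le152\cdot4\eta/t$. Starting from $I_{j+1}$ gives the matching lower bound. Hence $t|u(t)|\le608\eta$.

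Suppose next that $tf(t)<512\eta$. It is enough to bound $t\widehat f(t)$. If $tf(s)=1024\eta$ for some $s\in[t/2,t]\cap\mathcal T$, the first case applies at $s$, and $t\widehat f(t)\le t\widehat f(s)\le K\eta$. Otherwise $tf(s)<1024\eta$ throughout $[t/2,t]\cap\mathcal T$. The assumption on $T$ then forces $t/2\in\mathcal T$, and Lemma 7 applies. In all cases,
$$\sup_{t\in\mathcal T}t|u(t)|\le K(\eta+\Omega_{n'}^\eta). \tag{4.5}$$

Now let $x\in\mathcal D$. If $xf(x)<32\eta$, then $f(x)|v(x)|\le32\eta$ by (3.4). Otherwise Lemma 4(b), with $\kappa=\eta/f(x)$, gives $f(x)|v(x)|\le43\eta$ outside an event accounted for in (4.4). Since $0\le\widehat N(x)\le x$, equations (3.3) and (4.5) give the required bound at $x$.

Finally, for $t\in[x,2x]\cap\mathcal T$, equation (2.1) and its analogue for $\widehat G$ give
$$(\widehat G-G)(t)-(\widehat G-G)(x)=\int_x^tu(y)\,dy-tu(t)+xu(x),$$
and (4.5) completes the proof. □

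Note that $\sum_{x\in\mathcal D}xf(x)\le2$. This sum tends to zero as $T\downarrow0$ when $\mathcal T=(0,T]$, and as $T\uparrow\tau$ when $\mathcal T=[T,\tau)$.

**Theorem 1.** *We have $\|\widehat G-G\|_\infty\to0$ a.s., and for every $T<\infty$,*
$$\sup_{t\le T}|\widehat G(t)-G(t)|=O\big(\sqrt{\log\log n/n}\big)\quad a.s.$$
*If $\Phi(\varepsilon)<\infty$ for some $\varepsilon$, this rate holds on $[0,\infty)$, and $\|U_n\|_\infty=O_P(1)$.*

*Proof.* Suppose that $\sum_{j\in\mathcal B}e^{-\varepsilon/\sigma_j^2}<\infty$ for some $\varepsilon$. This always holds for $\mathcal T=(0,T]$. By Lemma 5 it holds for $[T,\tau)$ under the condition on $\Phi$, which is automatic if $\tau<\infty$.

The $\sigma_j$, $j\in\mathcal B$, are then bounded. So (4.4) is at most $c_1e^{-c_2n\eta^2}$ once $n\eta^2$ is large, for some $c_1,c_2>0$. Taking $\eta=y/\sqrt n$ with $y$ large gives boundedness in probability.

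Next take $n=2^k$ and $n\eta^2=(2/c_2)\log k$. The Borel–Cantelli lemma and the Chung–Smirnov law of the iterated logarithm for $\xi_0$ and $\xi_1$ give the almost sure rate. Consistency on $[0,\infty)$ follows from consistency on bounded intervals by monotonicity. □

## 5. Weak convergence of $U_n$

**Lemma 9.** *The processes $U_n$ are asymptotically equicontinuous on compact subintervals of $(0,\tau)$. For each $t\in(0,\tau)$ there is a bounded function $h_t$ such that*
$$E(\mathcal Ah_t\,\mathcal Ah)=\int_0^th\,dG\quad\text{for all bounded }h, \tag{5.1}$$
$$U_n(t)=n^{-1/2}\sum_{k=1}^n\{\mathcal Ah_t(Y_k,\delta_k)-G(t)\}+o_P(1). \tag{5.2}$$

*Proof.* **Step 1: equicontinuity.** Fix $[a,b]\subset(0,\tau)$. By Lemma 4, $u(x)$ and $v(x)$ are $O_P(n^{-1/2})$ at each $x$. By monotonicity, $\widehat f\to f$ and $\widehat N\to N$ uniformly on $[a,b]$, in probability.

Divide $[a,b]$ into finitely many intervals $J=[x,y]$ with $\mu(J)<M(a)/2$ and $N(J)<f(b)/2$. With probability tending to one, $\widehat\mu$ and $\widehat N$ satisfy the same inequalities. Integrating (3.2) then gives
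$$\sup_J|u|+\sup_J|v|\le2|u(x)|+2|v(x)|+O_P(n^{-1/2}).$$
So $\sqrt nu$ and $\sqrt nv$ are uniformly bounded in probability on $[a,b]$. A second use of (3.2), with Donsker's theorem, shows that they are asymptotically equicontinuous. By (3.3), so is $U_n$.

**Step 2: construction of $h_t$.** Consider the linear system
$$M\,dp=q\,d\mu,\qquad f\,dq=p\,dN\qquad\text{on }(0,\tau). \tag{5.3}$$
Its solutions are continuous and form a two-dimensional space. Each is determined by its value at any one point.

The solution with $(p,q)(a)=(1,0)$ has nonnegative nondecreasing components on $[a,\tau)$. Hence $q\le pN/f$ there. Normalize it and let $a\downarrow0$ along a subsequence. We obtain a nonzero solution $(p_L,q_L)$ with nondecreasing components and
$$0\le q_L\le p_LN/f,\qquad p_L>0 .$$
Similarly, start from $(p,q)(b)=(0,-1)$ and let $b\uparrow\tau$. We obtain a solution $(p_R,q_R)$ with $p_R$ and $|q_R|$ nonincreasing and
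$$0\le p_R\le|q_R|f/M,\qquad q_R<0 .$$

These two solutions are linearly independent. We may therefore let $(p,q)$ be a multiple of the first on $(0,t]$ and a multiple of the second on $(t,\tau)$, chosen so that
$$p(t+)-p(t)=f(t),\qquad q(t+)-q(t)=N(t).$$
The displayed bounds, together with $N/M\le1/\alpha(t)$ on $(0,t]$, show that $p/f$ and $q/M$ are bounded. Define
$$h_t=1_{(0,t]}-q/M.$$
Since $p(\tau-)=0$, integration of (5.3) gives $\pi_{h_t}/f=1_{(0,t]}+p/f$.

For bounded $h$, on either side of $t$,
$$d(q\pi_h)=\frac pf\,\frac{\pi_h}{f}\,dH_0-\frac qM\,h\,dH_1 .$$
The product $q\pi_h$ vanishes at $0$ and at $\tau$, so the right-hand side integrates to $-N(t)\pi_h(t)$. Adding (2.2) proves (5.1). The choice $h=1$ gives $E\mathcal Ah_t=G(t)$.

**Step 3: linearization.** Put $W=pv-qu$. By (3.2) and (5.3), on either side of $t$,
$$dW=-\frac pf\,d\xi_0+\frac qM\,d\xi_1+\frac pf\,u_-\,d(\widehat N-N)-\frac qM\,v\,d(\widehat\mu-\mu).$$
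Fix $0<a<t<b<\tau$. The last two terms integrate over $(a,t]$ and $(t,b]$ to $o_P(n^{-1/2})$. Indeed, by Step 1 their integrands, multiplied by $\sqrt n$, can be approximated uniformly by step functions on a fixed partition. The integrators have bounded mass, and their distribution functions tend to zero. Hence
$$f(t)v(t)-N(t)u(t)=\int_{(a,b]}\Big(\frac pf\,d\xi_0-\frac qM\,d\xi_1\Big)+W(b)-W(a)+o_P(n^{-1/2}).$$

By Lemma 4, as $n\to\infty$ the variable $\sqrt n|W(x)|$ has sub-Gaussian tails on the scale
$$|p(x)|\sqrt{x/f(x)}+|q(x)|\sqrt{f(x)/M(x)} .$$
By the bounds of Step 2, this scale is $O(\sqrt{x/f(x)})$ as $x\downarrow0$ and $O(\sqrt{xf(x)})$ as $x\uparrow\tau$. Both tend to zero. Since $p/f$ and $q/M$ are bounded, we may let $a\downarrow0$ and $b\uparrow\tau$ after $n\to\infty$. Substitution in (3.3) gives (5.2). □

**Theorem 2.** *For every $T<\infty$, $U_n$ converges weakly in $\ell^\infty[0,T]$ to a centered Gaussian process $U$ with continuous paths. It vanishes outside $(0,\tau)$, and for $s,t\in(0,\tau)$,*
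$$\operatorname{Cov}\{U(s),U(t)\}=\int_0^sh_t\,dG-G(s)G(t).$$
*If $\Phi(\varepsilon)<\infty$ for every $\varepsilon>0$, the convergence holds in $\ell^\infty[0,\infty)$.*

*Proof.* Lemma 9 gives the finite-dimensional limits and tightness on compact subintervals of $(0,\tau)$. Apply Lemma 8 with $\eta=\varepsilon/\sqrt n$. The bound (4.4) then does not depend on $n$. With (4.2) and (4.3), it gives, for every $x>0$,
$$\lim_{T\downarrow0}\limsup_nP\Big(\sup_{t\le T}|U_n(t)|>x\Big)=0.$$
If $\Phi(\varepsilon)<\infty$ for every $\varepsilon$, Lemma 5 gives in the same way
$$\lim_{T\uparrow\tau}\limsup_nP\Big(\sup_{t\ge T}|U_n(t)|>x\Big)=0.$$
The condition on $\Phi$ is automatic when $\tau<\infty$. These bounds establish asymptotic tightness on the stated intervals. □

## 6. Asymptotic efficiency and necessity of the test

Call a sequence of estimators $\widetilde G_n$ *regular* if the following holds. For every bounded $h$ with $\int h\,dG=0$, under $G_n=(1+h/\sqrt n)G$, the finite-dimensional laws of $\sqrt n(\widetilde G_n-G_n)$ converge to limits that do not depend on $h$. The censoring law is held fixed, so competing estimators may use knowledge of it.

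We use the convolution theorem [10, Theorem 25.20]. It states that, for a linear space of scores, the limit law of a regular estimator of a differentiable vector parameter has the centered normal law with the covariance of the efficient influence function as a convolution factor.

**Theorem 3.** *The NPMLE is regular. Each finite-dimensional limit law of a regular estimator is the convolution of the corresponding law of $U$ with a probability measure.*

*Proof.* Regularity follows from (5.1), (5.2) and Le Cam's third lemma. By (5.1), $\mathcal Ah_t-G(t)$ is a gradient of $G(t)$. It equals $\mathcal A\{h_t-G(t)\}$ and is therefore a score. So it is the efficient influence function. □

**Theorem 4.** *If $\Phi(\varepsilon)=\infty$ for some $\varepsilon>0$, there is an $x>0$ such that, for every regular estimator and every $T<\infty$,*
$$P\Big(\sqrt n\sup_{t\ge T}|\widetilde G_n(t)-G(t)|>x\Big)\to1,\qquad \sup_{t\ge T}|U(t)|>x\quad a.s.$$
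*If $\Phi(\varepsilon)=\infty$ for every $\varepsilon>0$, this holds for every $x$.*

*Proof.* Let $I_j=[a,b]$ have $\gamma_j>0$. Divide it into consecutive intervals $J_1,\dots,J_4$ of equal $\mu$-mass. For $h=1_{J_2}-1_{J_1}$, the function $\pi_h$ is nonnegative, is supported in $J_1\cup J_2$, and has maximum $\mu(I_j)/4$. Thus $\int h\,dG=\int\pi_h\,dy>0$. The same holds for $J_3$ and $J_4$. We can therefore choose $c_1,c_2>0$ with $\max(c_1,c_2)=1$ such that
$$g_j=c_1(1_{J_2}-1_{J_1})-c_2(1_{J_4}-1_{J_3})$$
has $\int g_j\,dG=0$.

The score $\mathcal Ag_j$ vanishes unless $Y\in I_j$, so these scores are orthogonal. By (4.1),
$$E(\mathcal Ag_j)^2\le M(b)\mu(I_j)+\frac{(b-a)\mu(I_j)^2}{16f(b)}\le3M(a)\mu(I_j).$$
The function $\psi_j(t)=\int_0^tg_j\,dG$ vanishes outside the interior of $I_j$. It changes by at least $a\mu(I_j)/4$ across one of the four intervals. Hence $|\psi_j(t_j)|\ge a\mu(I_j)/8$ for some $t_j\in I_j$, and
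$$\lambda_j^2:=\frac{\psi_j(t_j)^2}{E(\mathcal Ag_j)^2}\ge\frac{a^2\mu(I_j)}{192M(a)}\ge\frac{\gamma_j}{384}.$$

Let $S$ be a finite set of such indices. Apply the convolution theorem to the parameter $(G(t_j))_{j\in S}$ in the submodel $(1+\sum_{j\in S}\theta_jg_j)G$. The limit law of a regular estimator is that of $(\lambda_jZ_j+V_j)_{j\in S}$, where the $Z_j$ are independent standard normal variables, independent of $V$. Shifting a centered normal variable cannot increase the probability of a symmetric interval. Therefore
$$\limsup_nP\Big(\sqrt n\max_{j\in S}|\widetilde G_n(t_j)-G(t_j)|\le x\Big)\le\prod_{j\in S}P(\lambda_j|Z_j|\le x)\le\exp\Big\{-c\sum_{j\in S}e^{-384x^2/\gamma_j}\Big\},$$
where $c>0$ satisfies $P(|Z_1|>y)\ge ce^{-y^2}$ for all $y\geq 0$. The same bound holds for $P(\max_{j\in S}|U(t_j)|\le x)$, because $\widehat G$ is regular.

By Lemma 5, the full series diverges for some $x$ under the first hypothesis, and for every $x$ under the second. Divergence requires $\tau=\infty$ and comes from $j\to\infty$. Let $S$ increase through the indices with $t_j\ge T$. □

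We can now state the main result.

**Theorem 5.** *Let $G$ be continuous and $P(C>0)>0$. The following are equivalent:*

(a) *$\Phi(\varepsilon)<\infty$ for every $\varepsilon>0$;*

(b) *$\sqrt n(\widehat G-G)$ converges weakly in $\ell^\infty[0,\infty)$;*

(c) *$U(t)\to0$ a.s. as $t\to\infty$;*

(d) *$\sqrt n(\widetilde G_n-G)$ converges weakly in $\ell^\infty[0,\infty)$ for some regular sequence of distribution functions $\widetilde G_n$.*

*Moreover, $\|U_n\|_\infty=O_P(1)$ if and only if $\Phi(\varepsilon)<\infty$ for some $\varepsilon>0$. Otherwise $\sqrt n\|\widetilde G_n-G\|_\infty\to\infty$ in probability for every regular estimator.*

*Proof.* By Theorems 2 and 3, (a) implies (b), and (b) implies (d).

The functions vanishing at infinity form a closed subspace of $\ell^\infty[0,\infty)$. It contains the paths of $\sqrt n(\widetilde G_n-G)$, and hence almost all paths of any weak limit. So (b) implies (c). By the portmanteau theorem, (d) implies that for every $x>0$,
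$$\lim_{T\to\infty}\limsup_nP\Big(\sqrt n\sup_{t\ge T}|\widetilde G_n(t)-G(t)|\ge x\Big)=0.$$
Theorem 4 now shows that each of (c) and (d) implies (a). The last assertions follow from Theorems 1 and 4. □

## 7. Explicit tail conditions

Since $\Phi(\varepsilon)\le\int dG/\alpha$, and $\alpha(t)\ge\max\{P(C=\infty),M(1)/t\}$ for $t\ge1$, we have the following.

**Corollary 1.** *$U_n$ converges weakly on $[0,\infty)$ if $\int dG/\alpha<\infty$. This holds for every censoring law with $P(C>0)>0$ if $G$ has finite mean, and for every $G$ if $P(C=\infty)>0$.*

For smooth tails, much less than a finite mean is needed. Write $\bar G=1-G$.

**Corollary 2.** *Suppose that $EC<\infty$, and that for large $t$, $G$ has a density $g$ with $tg(t)/\bar G(t)$ bounded away from $0$ and $\infty$. Then $U_n$ converges weakly on $[0,\infty)$ if and only if*
$$t^{1/2}(\log t)\,\bar G(t)\to0\qquad(t\to\infty).$$
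*Also, $\|U_n\|_\infty=O_P(1)$ if and only if this function is bounded at infinity.*

*Proof.* For large $t$ we have $\alpha(t)\asymp1/t$ and $tf(t)\asymp\bar G(t)$. Also $G(t+y)-G(t)\asymp y\bar G(t)/t$ for $0<y\le t$. Hence
$$\vartheta(t)\asymp\bar G(t)\inf_{0<y\le t}(t/y+y)\asymp t^{1/2}\bar G(t).$$
Put $x_k=2^{k/2}\bar G(2^k)$. Up to constant factors in $\varepsilon$, $\Phi(\varepsilon)$ converges together with $\sum_k2^{k/2}x_ke^{-\varepsilon/x_k}$. This series converges for every $\varepsilon$ exactly when $kx_k\to0$, and for some $\varepsilon$ exactly when $kx_k$ is bounded. □

Thus for $\bar G(t)=t^{-\rho}$, $t\ge1$, and bounded follow-up, weak convergence holds exactly when $\rho>1/2$.

In general the size of the tail does not decide the question. Let $EC<\infty$, and let $G$ spread mass $2^{-k}$ uniformly over $[2^k,2^k+1]$, $k\ge1$. Then $\bar G(t)\asymp1/t$, as in the convergent case $\rho=1$. On the first half of each of these intervals, however, $\vartheta$ is bounded below, and so is the integral of $dG/\alpha$. Hence $\Phi\equiv\infty$, and no regular estimator is uniformly $\sqrt n$-consistent. So "finite mean" in Corollary 1 cannot be replaced by a moment of any order below one.

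## 8. Concluding remarks

The bounded support and the restriction on the censoring law in [3] are unnecessary on bounded intervals. On the half-line the only obstruction is the one measured by (1.1), and it applies to all regular estimators.

The two terms of $\vartheta(t)$ have a simple interpretation. The first is the error in estimating $tf(t)$ from all observations in a window of length $y$. The second is the error in estimating its change across that window from the uncensored observations.

We have kept the continuity assumption of [3] and do not treat distributions with atoms. Nor do we determine the uniform rate of convergence when $\Phi\equiv\infty$.

## APPENDIX

**Proof of Lemma 2.** Fix $i$, a point $t$, a sign, and a measurable function $0\le\varphi\le1/r$. Let
$$S_n=\sup_J\Big\{\pm\int_J\varphi\,d\xi_i-\frac r2\int_J\varphi^2\,dH_i\Big\}\ge0,$$
where $J$ ranges over the intervals with endpoint $t$, including the empty interval.

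First replace $nH_{in}$ by a Poisson process of intensity $nH_i$. Since $e^z-1-z\le z^2$ for $|z|\le1/2$, the exponential of $nr/2$ times the expression in braces is a supermartingale as $J$ grows on either side of $t$. The supremum therefore exceeds $x$ with probability at most $2e^{-nrx/2}$.

This event is monotone in the set of observations, and a Poisson variable of mean $n$ has median $n$. So for the actual sample $P(S_n>x)\le4e^{-nrx/2}$, whence $Ee^{nrS_n/4}\le5$. As a supremum of reverse martingales, $(S_n)$ is a reverse submartingale. Doob's inequality gives
$$P\Big(\sup_{n'\ge n}S_{n'}>\Delta\Big)\le5e^{-nr\Delta/4}=5e^{-n\kappa\ell/4}.$$
Let $\mathcal E$ be the event that this supremum is at most $\Delta$ for $i=0,1$, for $t=a,b$, for both signs, and for both of
$$\varphi_+=\frac1{w+r},\qquad \varphi_-=\frac{1\{w\ge2r\}}{w-r}.$$
There are sixteen cases, which gives the probability bound.

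Part (a) follows from the inequalities
$$w\varphi_++\tfrac r2w\varphi_+^2\le1,\qquad w\varphi_--\tfrac r2w\varphi_-^2\ge1\quad\text{where }w\ge2r .$$

For (b), condition (3.5) gives $\int_Ir\,d\nu/(w+r)\le\Delta$. Writing $J$ as a difference of two intervals with endpoint $a$, we get $|\int_J\varphi_+d\xi_i|\le3\Delta$. Also $0\le\nu(J)-\int_J\varphi_+dH_i\le\Delta$.

For (c), split $J$ into $J\cap I$ and at most two intervals with endpoint $a$ or $b$. If $\widehat w\ge w+2r$ on $J$, then
$$\widehat\nu(J)\le\int_J\varphi_+dH_{in}\le\nu(J)+6\Delta .$$
If $\widehat w\le w-2r$ on $J$, then $w\ge2r$ there, and $d\widehat\nu\ge\varphi_-dH_{in}\ge\varphi_+dH_{in}$. So $\widehat\nu(J)\ge\nu(J)-6\Delta$. Since $u(J)=\mu(J)-\widehat\mu(J)$ and $v(J)=N(J)-\widehat N(J)$, this is (c). □

**Proof of Lemma 4.** For (a), put $\theta=\ell/f(t)$ and $\kappa=\theta M(t)$, take $i=1$, and let $J$ have left endpoint $t$. For (b), put $\theta=\kappa/t$ and $\ell=\theta f(t)$, take $i=0$, and let $J$ have right endpoint $t$. Work on $\mathcal E(\{t\},\ell,\kappa)$, which has the required probability.

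In both cases $\theta\le1/32$, $\theta w\ge r$ on $J$, and $\theta\nu(J)\le\Delta$. Therefore
$$w-15r\ge(1-16\theta)(w+r),\qquad (1-16\theta)(w+15r)\le w-r .$$
As $(1-16\theta)^{-1}\le1+32\theta\le2$, Lemma 2(a) gives, for either sign,
$$\pm(\widehat w-w)\ge-15r\text{ on }J\quad\Rightarrow\quad\pm\{\widehat\nu(J)-\nu(J)\}\le34\Delta. \tag{A.1}$$

(a) Suppose that $\pm u(t)>9\ell$. Let $s$ be the first point after $t$ at which $\pm u\le9\ell$, and let $J=(t,s]$. Lemma 3 gives $\pm v(t)\ge-9\kappa$, and Lemma 2(c) gives $\pm v\ge-15\kappa$ on $J$. By (A.1), $\pm u(J)\ge-34\ell$. Hence $\pm u(t)\le43\ell$.

(b) Suppose that $\pm v(t)>9\kappa$, and let $s=\sup\{x<t:\pm v(x)\le9\kappa\}>0$. Take $J=(s,t]$ for the plus sign and $J=[s,t]$ for the minus sign. Since $v$ jumps only downward, $\pm v\ge9\kappa$ on $J$ and $\pm\{v(t)-v(J)\}\le9\kappa$. By Lemmas 3 and 2(c),
$$\pm u(x-)=\pm u(t)\mp u[x,t]\le15\ell\qquad(x\in J).$$
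By (A.1), $\pm v(J)\le34\kappa$. Hence $\pm v(t)\le43\kappa$. □

**Proof of Lemma 5.** The two series are comparable by (4.2), since $\sum_j\int_{I_j}f=1$ and $e^{-\varepsilon/x}\le x/\varepsilon$.

Let $I_j=[a,b]$, and let $t\in I_j$ satisfy $G(t,b]\ge G(I_j)/2$. If $y\ge b-t$, the second term in the definition of $\vartheta(t)$ is at least $\gamma_j/2$. If $y<b-t$, the first term is at least $\sigma_j^2\ge\gamma_j/2$. Such points $t$ carry half the mass of $I_j$, so
$$\Phi(\varepsilon)\ge\sum_j\frac{\gamma_j}2e^{-2\varepsilon/\gamma_j}\ge\frac\varepsilon2\sum_je^{-3\varepsilon/\gamma_j}.$$

Conversely, let $t\in I_j$ and $I_{j+1}=[b,c]$, so that $f(t)\le4f(c)$. If $c-b\ge M(b)$, take $y=\min(c-t,t)\ge(c-b)/2$. This gives
$$\vartheta(t)\le8\sigma_{j+1}^2+2\gamma_j+\gamma_{j+1}.$$
Otherwise take $y=M(t)$, which gives
$$\vartheta(t)\le3tf(t)/\alpha(t)\le12\sigma_{j+1}^2 .$$
In both cases $\vartheta(t)\le24\max(\sigma_j^2,\sigma_{j+1}^2)$. Since $\int_{I_j}dG/\alpha\le4\sigma_j^2$,
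$$\Phi(\varepsilon)\le8\Big(\sup_j\sigma_j^2\Big)\sum_je^{-\varepsilon/(24\sigma_j^2)}.$$
The supremum is finite whenever the series converges. □

**Proof of Lemma 6.** Write $I=I_j$, and put $\lambda=\ell/f(b)\le1/128$ and $\kappa=\lambda L_j$. Then (3.5) holds and $\kappa\ell=\eta^2/\sigma_j^2$. Work on $\mathcal E(I,\ell,\kappa)$.

(a) Let $J\subset I$ be an interval on which $|u|>9\ell$. Then $v\le9\kappa$ on $J$, by Lemma 3. Lemma 2(b) and (3.5) give
$$\widehat\mu(J)\ge\frac{M(a)+\kappa}{M(a)+9\kappa}\{\mu(J)-4\ell\}\ge\mu(J)-12\ell,$$
that is, $u(J)\le12\ell$.

Put $y=\max\{u(s),9\ell\}$. If $u(t)>y$, let $s'=\sup\{x\in[s,t]:u(x)\le y\}$. As $u$ has no upward jumps, $u(s')\le y$. Taking $J=(s',t]$ gives the first inequality.

Now put $y=\min\{u(t),-9\ell\}$. If $u(s)<y$, let $t'=\inf\{x\in[s,t]:u(x)\ge y\}$. Then $u(t'-)\ge y$. Taking $J=(s,t')$ gives the second inequality.

(b) If $b-a<2M(a)$, apply Lemma 4(a) at the point $a$. It gives $|u(a)|\le43\ell$, and its exponent is at least $n\eta^2/(16\sigma_j^2)$.

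Suppose instead that $b-a\ge2M(a)$. Then $N(I)\ge b-a-M(a)\ge(b-a)/2$, so $\lambda N(I)\ge\kappa/2$. If (b) fails, then $u>128\ell$ throughout $I$ or $u<-128\ell$ throughout $I$. In either case Lemma 3, applied at $a$ and $b$, gives
$$|\widehat N(a,b]-N(I)|\le18\kappa. \tag{A.2}$$
In the first case, $(f+\ell)/\widehat f_-\le1-42\lambda$ on $(a,b]$, because $f+128\ell\le3f(b)$. Lemma 2(a) gives
$$\widehat N(a,b]\le(1-42\lambda)\{N(I)+\kappa\}\le N(I)-20\kappa .$$
In the second case, $(1+64\lambda)\widehat f_-\le f+\ell$ on $(a,b]$. Lemma 2(b) gives
$$\widehat N(a,b]\ge(1+64\lambda)\{N(I)-4\kappa\}\ge N(I)+26\kappa .$$
Both contradict (A.2). □
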